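\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newcommand{\qed}{\hfill $\Box$\medskip}
\newcommand{\proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\case}[1]{\medskip\noindent{\bf Case #1}\ \ }
\newcommand{\clm}[1]{\medskip\noindent{\bf Claim #1}\ \ }
\newcommand{\sm}{\setminus}
\newcommand{\al}{a'_{\rm list}}

\begin{document}
\title{{\large Every graph with maximum degree four is\\ acyclically edge-6-choosable}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A proper edge coloring is acyclic if every cycle carries at least three
colors. The acyclic list chromatic index $\al(G)$ is the least $k$ such
that $G$ has an acyclic edge coloring from arbitrary lists of $k$ colors.
The list version of the conjecture of Fiam\v{c}\'{\i}k and of Alon,
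Sudakov and Zaks asserts that $\al(G)\le\Delta+2$ for every graph of
maximum degree $\Delta$. For $\Delta=4$ and identical lists, this bound
is due to Basavaraju and Chandran (2009) for non-regular graphs and to
Wang, Shu and Wang (2012) for 4-regular graphs. We prove it for arbitrary
lists: every graph $G$ with $\Delta\le4$ has $\al(G)\le6$. The bound is
best possible.
\end{abstract}

\section{Introduction}

All graphs are simple, and they are finite unless we say otherwise. An
edge coloring is {\em acyclic} if adjacent edges receive distinct colors
and no cycle uses only two colors. The least number of colors in such a
coloring of $G$ is the {\em acyclic chromatic index} $a'(G)$. Suppose that
each edge $e$ is given a set $L(e)$ of colors, called its {\em list}. An
{\em $L$-coloring} gives each edge a color from its list. The graph $G$ is
{\em acyclically edge-$k$-choosable} if it has an acyclic $L$-coloring
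whenever all lists have at least $k$ colors. The least such $k$ is the
{\em acyclic list chromatic index} $\al(G)$.

Writing $\Delta$ for the maximum degree of $G$, we have
$\Delta\le a'(G)\le\al(G)$. The central problem on $a'(G)$ is due to
Fiam\v{c}\'{\i}k \cite{F} and to Alon, Sudakov and Zaks \cite{ASZ}.

\begin{conjecture}\label{c1}
Every graph $G$ satisfies $a'(G)\le\Delta+2$.
\end{conjecture}

The first bound linear in $\Delta$ was found by Alon, McDiarmid and Reed
\cite{AMR}. Later bounds include $4(\Delta-1)$ \cite{EP},
$3.569(\Delta-1)$ \cite{FLP} and $\lceil3.142(\Delta-1)\rceil+1$
\cite{KLS}. Conjecture \ref{c1} is known for graphs of girth at least
$c\Delta\log\Delta$ with $c$ a suitable constant \cite{ASZ}, for subcubic
graphs (see \cite{AMM}), and for graphs in which every edge has an end of
degree at most three \cite{ABK}. For $\Delta=4$, Basavaraju and Chandran
\cite{BC} proved it for connected non-regular graphs, and Wang, Shu and
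Wang \cite{WSW} proved it for 4-regular graphs.

The list version goes back to Lai and Lih \cite{LL1,LL2}, who bounded
$\al(G)$ for subcubic graphs, outerplanar graphs, subdivisions of Halin
graphs and further classes of planar graphs.

\begin{conjecture}\label{c2}
Every graph $G$ satisfies $\al(G)\le\Delta+2$.
\end{conjecture}

In this paper we prove Conjecture \ref{c2} for $\Delta=4$: every graph of
maximum degree at most four is acyclically edge-6-choosable
(Theorem \ref{main}). Taking all lists equal gives the theorems of
\cite{BC} and \cite{WSW}, neither of which is used in the proof. The
number six cannot be lowered. Indeed, in an acyclic edge coloring of the
octahedron at most one color class is a perfect matching, so five colors
cover at most $3+4\cdot2=11$ of its 12 edges. We do not settle either
conjecture for any $\Delta\ge5$.

As in \cite{BC,WSW}, we recolor near one edge, distinguish cases by the
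number of colors common to its ends, and use the uniqueness of maximal
two-colored paths. The treatment of triangles in \cite{WSW} moves colors
from a smaller graph to other edges and colors the rest from a common
palette, which lists do not allow. Here we encode all the ways of coloring
the edges at one vertex in a small conflict graph, in the spirit of
correspondence coloring \cite{DP}. This handles lists and triangles
together. The greedy step in Lemma \ref{sat} is the one in Lov\'asz's
proof of Brooks' theorem \cite{Lo}, and the shifting of colors along a
cycle in the last proof is also familiar from proofs of that theorem.

\section{Acyclic list chromatic indices}

We begin with notation. In Lemmas \ref{link}--\ref{three}, $G$ is a
4-regular graph, every list has exactly six colors, and {\em $G$ has no
acyclic $L$-coloring}. We allow $G$ to be infinite, so that vertices of
small degree can later be padded with trees. All colorings respect the
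lists. Capital letters $U,V,W,P,Q,R,S,Z$ denote vertices. An
{\em $(a,b)$-path} is a path colored alternately with $a$ and $b$. If $R$
meets an edge of color $a$, then $R^a$ is the other end of this edge.

A {\em gap at $UV$} is an acyclic coloring of $G-UV$. Let $C(U)$ and
$C(V)$ be the sets of three colors at $U$ and at $V$. The {\em type} of
the gap is $t=|C(U)\cap C(V)|$. The colors in
$A=L(UV)\sm(C(U)\cup C(V))$ are {\em available}. Thus $|A|\ge t$, with
equality exactly when $C(U)\cup C(V)\subseteq L(UV)$. For
$b\in C(U)\cap C(V)$, let $K_b$ be the set of colors $a$ such that some
$(a,b)$-path from $U$ to $V$ begins and ends with color $b$. Each color of
$K_b$ occurs at both $U^b$ and $V^b$. Since a gap cannot be extended to
$G$, every available color lies in some $K_b$. In particular, a gap of
type 0 has no available color.

Now fix a vertex $U$ and an acyclic coloring of $G-U$. The four neighbors
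of $U$ are the {\em rows at $U$}. For a row $R$, let $C_R$ be the set of
three colors at $R$ in $G-U$, and put $L_R=L(UR)\sm C_R$, so that
$|L_R|\ge3$. For $a\in L_R$, the choice of color $a$ for $UR$ is called the
{\em cell} $R_a$. Two cells $R_a,S_b$ with $R\ne S$ and $a\ne b$ are
{\em linked}, written $R_a\sim S_b$, if $G-U$ has an $(a,b)$-path from $R$
to $S$. Two cells of different rows {\em exclude} each other if they are
linked or have the same color.

\begin{lemma}\label{link}
{\rm(a)} If $R_a\sim S_b$, then $b\in C_R$, $a\in C_S$, and $R^b$ meets an
edge of color $a$ in $G-U$.

{\rm(b)} A cell is linked to at most one cell of each color.

{\rm(c)} If a cell excludes two cells of one row, then it is linked to both.
\end{lemma}

\proof In $G-U$, color $a$ is absent at $R$ and color $b$ is absent at $S$.
So the path starts with colors $b,a$, ends with color $a$, and is a whole
component of the subgraph colored with $a$ and $b$. This gives (a) and (b).
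If $a\in L_S$, then by (a) the cell $R_a$ has no link to row $S$. This
gives (c). \qed

Hence a cell has at most three links. We call it {\em saturated} if it has
three.

The rows at $U$ will be named $V,W,P,Q$. A choice of cells is written as
the tuple of their colors in this order, with a dot for a row in which no
cell is chosen. A tuple is {\em clean} if none of its cells excludes
another. Clean tuples correspond exactly to the acyclic extensions of the
coloring of $G-U$. Therefore:

\begin{quote}
{\em No tuple of four cells is clean, and every clean tuple of three cells
is a gap.}
\end{quote}

When we say that a tuple is clean, or that it {\em forces} a link, the
remaining exclusions among its cells are ruled out by Lemma \ref{link}(a),
(b) and the facts obtained up to that point.

A gap at $UV$ is usually written $(\cdot,b,p,q)$. Its cells $W_b,P_p,Q_q$
are {\em current}, and a cell with color outside $\{b,p,q\}$ is
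{\em outer}. Put $m_R=|C_R\cap\{b,p,q\}|$. Row $R$ has at least $m_R$ outer
cells, and a current cell in row $R$ is linked to at most $3-m_R$ outer
cells. The outer cells of $V$ are those with available colors, and each of
them is linked to a current cell. For $b\in C_V$ and $a\in L_V$, we have
$a\in K_b$ if and only if $V_a\sim W_b$. An outer cell $V_a$, or its color,
is {\em private to $W$} if $W_b$ is the only current cell linked to it. In
that case $(a,\cdot,p,q)$ is a gap of type $1+m_W$. The same gap can also
be viewed from $V$, where the rows are $U$ and the vertices $V^c$ with
$c\in C_V$. Everything proved about gaps applies at both ends.

The next three lemmas prepare for the case analysis.

\begin{lemma}\label{flex}
Let $(\cdot,b,p,q)$ be a gap with $C_W\cap C_P\cap C_Q\ne\emptyset$. Among
the clean tuples on the rows $W,P,Q$, there are

{\rm(a)} one other than $(\cdot,b,p,q)$ that uses at least two of the colors
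$b,p,q$, and

{\rm(b)} two distinct ones with a common cell.
\end{lemma}

\proof If an outer cell of $W$, $P$ or $Q$ is linked to no current cell,
then switching to it proves both statements. Assume there is no such cell.
Let $a\in C_W\cap C_P\cap C_Q$. No cell of these rows has color $a$.

Suppose first that one of these rows, say $Q$, has $m_Q=0$. Then
$L_Q=\{b,p,q\}$. If some $W_\beta$ with $\beta\notin\{b,p\}$ is not linked
to $P_p$, then $(\cdot,\beta,p,b)$ is clean and we are done. Otherwise
$p\in C_W$, so there are two such cells, and $C_P$ consists of their colors
and $a$. Then $b\notin C_P$, and $(\cdot,b,x,p)$ is clean for any
$x\in L_P\sm\{b,p\}$.

Now let $m_W,m_P,m_Q\ge1$. Counting links between outer and current cells
of these rows gives $\sum m_R\le\sum(2-m_R)$. So each $m_R$ is 1, each row
has exactly one outer cell, and each current cell is linked to exactly one
of these. By symmetry, $p\in C_W$, $q\in C_P$ and $b\in C_Q$. Then
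$L_W=\{b,q,\beta\}$ with $W_\beta\sim P_p$, while $b\in L_P$ and
$p\in L_Q$. Both $(\cdot,q,b,p)$ and $(\cdot,\beta,b,p)$ are clean. \qed

\begin{lemma}\label{joker}
Let $0,1,2,3,p,q$ be distinct colors. There is no acyclic coloring of
$G-U$ in which $p,q\in L_W\cap L_P\cap L_Q$ and $V_0$ is linked to $W_1$,
$P_2$ and $Q_3$.
\end{lemma}

\proof Suppose there is one. Then $C_V=\{1,2,3\}$, so no cell of color $p$
or $q$ has a link. Color 0 occurs at each of $V^1,V^2,V^3$.

\case{1} $V$ is adjacent to none of $W,P,Q$.

Apply Lemma \ref{flex}(a) at $V$ to the gap $(\cdot,1,p,q)$, and then
uncolor the edges at $U$. We get a new acyclic coloring of $G-U$ in which
only edges at $V$ have changed. The set $C_V$ still avoids 0, and it
contains at most one of $p,q$. By symmetry, the edge at $V$ that had color 1
has changed. The $(0,1)$-path from $W$ now stops before reaching $V$, so
$V_0\not\sim W_1$. Also $V_0$ is linked to at most one cell of color $p$ or
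$q$. Hence $(0,1,p,q)$ or $(0,1,q,p)$ is clean.

\case{2} $V$ is adjacent to one of $W,P,Q$.

By symmetry, $VW$ is an edge of color 2. For $a\in L_V\sm\{p,q\}$, the
tuples $(a,1,p,q)$, $(a,p,2,q)$, $(a,p,q,3)$ show that
$a\in C_W\cap C_P\cap C_Q$. Since $2\in C_W\sm L_V$, there are at most two
such colors, so we may assume $p\in L_V$. The tuples $(p,1,2,q)$,
$(p,1,q,3)$, $(p,q,2,3)$ force $W_1,P_2,Q_3$ to be pairwise linked. Hence
$C_W=\{0,2,3\}$, $C_P=\{0,1,3\}$, $C_Q=\{0,1,2\}$ and $L_V=\{0,p,q\}$. Now
$V$ and $W$ play the same role, so $L_W=\{1,p,q\}$. Thus
$L(UV)=L(UW)=\{0,1,2,3,p,q\}$.

Uncolor $VW$ and take distinct $z,z'\in L(VW)\sm\{0,1,2,3\}$. If no
$(z,3)$-path joins $V$ and $W$, color $VW$ with $z$. The coloring of $G-U$
is acyclic, and $2\notin C_W$. So $V_2$ is linked neither to $W_1$ nor to a
cell of color $p$ or $q$, and $W_1$ is linked to at most one cell of color
$p$ or $q$. Hence $(2,1,p,q)$ or $(2,1,q,p)$ is clean.

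So $V$ and $W$ are joined by a $(z,3)$-path, and likewise by a
$(z',3)$-path. The vertex $Z=V^3$ has the four colors $3,0,z,z'$ in $G-U$,
so it is not a row. Recolor $VZ$ with some $f\in L(VZ)\sm\{0,1,3,z,z'\}$,
and then color $VW$ with $z$. The first step creates no two-colored cycle
because 1 is absent at $Z$. The second creates none because
$\{1,f\}\cap\{0,3\}=\emptyset$. The maximal $(3,f)$-path and the maximal
$(3,z)$-path from $V$ both end at $Z$. So $V_3$ is linked to no cell of
color 2, $p$ or $q$. As $W_2$ is linked to at most one cell of color $p$ or
$q$, either $(3,2,p,q)$ or $(3,2,q,p)$ is clean. \qed

\begin{lemma}\label{sat}
In a gap at $UV$ of positive type, at most one cell of $V$ is saturated.
\end{lemma}

\proof Suppose that $V_a$ and $V_{a'}$ are saturated. Each of the three
vertices $V^c$ with $c\in C_V$ then has both colors $a,a'$ in $G-U-V$. Call
a row $R$ at $V$ {\em plain} if $a,a'\in C_R$. A cell of a plain row has at
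most one link to plain rows, and it excludes at most one cell in each of
them. We first show the following.

\begin{quote}
$(*)$ {\em Take $m\in\{3,4\}$ plain rows, and a set of at least $m-1$ cells
in each. Then a clean tuple can be chosen from these sets, unless they all
consist of the same $m-1$ colors.}
\end{quote}

A greedy choice can fail only at the last row, and it does not fail if all
the sets have at least $m$ cells. So suppose that a color $c$ occurs in the
set of $R$ but not in that of $S$. If $R_c$ excludes nothing in one of the
other sets, begin with $R_c$ and end with that set. Otherwise $R_c$ is
linked to some $S_d$ in the set of $S$, and $c$ occurs in the set of a third
row $Z$. The cells $S_d$ and $Z_c$ are not linked, and both exclude the same
cell of $R$. Begin with these two and end with $R$. This proves $(*)$.

If $a,a'\in C(U)$, then all four rows at $V$ are plain. By $(*)$ we get
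$L(UV)\sm C(U)=C(V)$, which is impossible in a gap of positive type. So we
may assume $a\notin C(U)$.

Let $\sigma$ be any clean tuple on $W,P,Q$ that avoids color $a$, and view
this gap from $V$. Delete from the three rows $V^c$ the at most three cells
linked to $U_a$. No clean tuple on these rows can remain. If each row keeps
at least two cells, then $(*)$ produces the configuration of Lemma
\ref{joker} at $V$. If some row keeps exactly one cell, then the rows keep
at least 1, 2 and 3 cells in some order, and a greedy choice succeeds. So
some row $Z(\sigma)$ loses all its cells. Hence the colors of the cells of
$Z(\sigma)$ are exactly those of $\sigma$. In particular, $Z(\sigma)$ is
not adjacent to $U$. Moreover, for each cell $R_c$ of $\sigma$, the
vertices $R$ and $Z(\sigma)$ are the ends of a maximal $(a,c)$-path in
$G-U-V$.

Applied to the given gap, this shows that $a\in C_W\cap C_P\cap C_Q$. By
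Lemma \ref{flex}(b), there are clean tuples $\sigma\ne\sigma'$ on $W,P,Q$
with a common cell. This cell gives $Z(\sigma)=Z(\sigma')=Z$. Since $Z$ is
not adjacent to $U$, its cells are the same in both gaps, so $\sigma$ and
$\sigma'$ use the same colors. For each such color $c$, the $(a,c)$-path
from $Z$ determines the row receiving $c$. Thus $\sigma=\sigma'$, a
contradiction. \qed

We now eliminate the gaps of types 1, 2 and 3 in turn.

\begin{lemma}\label{star}
Let $(\cdot,b,p,q)$ be a gap with $b\in C_V$, $p,q\in L_V$ and
$q\notin C_W$. Then $V_p$ is linked to two cells of $W$, and $P_p$ is linked
to two cells of $Q$. In particular, $p\in C_W$.
\end{lemma}

\proof Let 0 be an available color. Discard cells so that $L_V=\{0,p,q\}$
and every other row has exactly three cells, including its current one.
Note that $V$ has no link to a cell of color $p$ or $q$, that $W$ and $Q$
have none to a cell of color $q$, and that $P$ has none to a cell of color
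$p$. Thus $V_0\sim W_b$. Lemma \ref{sat}, applied to $(0,\cdot,p,q)$, gives:

\smallskip
(i) At most one cell of $W$ is saturated.
\smallskip

\noindent Put
\begin{gather*}
X=L_P\sm\{p,q\},\qquad X_1=\{x\in X:P_x\sim Q_q\},\\
Y=L_Q\sm\{p,q\},\qquad Y_1=\{y\in Y:Q_y\sim P_p\},\\
B=\{\beta\in L_W\sm\{p,q\}:W_\beta\not\sim P_p\}.
\end{gather*}
The tuples $(0,\beta,p,q)$, $(q,\beta,p,y)$ and $(p,\beta,x,q)$ give:

\smallskip
(ii) If $\beta\in B$, then $V_0\sim W_\beta$, and $Q_y$ excludes $W_\beta$
for all $y\in Y\sm Y_1$.

(iii) If $\beta\in L_W\sm\{p,q\}$ and $W_\beta\not\sim V_p$, then $P_x$
excludes $W_\beta$ for all $x\in X\sm X_1$.

\case{1} $|B|\ge2$.

Write $L_W=\{b,b',z\}$ with $b,b'\in B$. The colors $b$ and $b'$ play the
same role. If $z=p$, then $p\notin C_W$ and the hypotheses are symmetric in
$P$ and $Q$. The argument below, with these rows interchanged, then yields
$q\in C_W$, a contradiction. So assume $z\ne p$.

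\case{1.1} There is a color $h\in Y\sm Y_1$.

By (ii), $Q_h$ is linked to $W_b$ and $W_{b'}$. By (i), we may assume that
$W_b$ is linked only to $V_0$ and $Q_h$. Then $Y\sm Y_1=\{h\}$, and (iii)
gives $X\sm\{b\}\subseteq X_1$.

Suppose $p\in L_Q$. For $x\in X\sm\{b\}$ the tuple $(q,b,x,p)$ would be
clean, so $L_P=\{p,q,b\}$. As $W_{b'}$ is linked to at most one of $V_p$ and
$Q_p$, either $(p,b',b,q)$ or $(q,b',b,p)$ is clean.

So $Y=\{h,y\}$ with $y\in Y_1$. Then $C_Q=\{b,b',p\}$ and
$X\subseteq\{b,b'\}$. If $q\in L_P$, then $(p,b,q,y)$ is clean. Otherwise
$b'\in X_1$. Now $(0,q,b',h)$ is clean if $z=q$, and $(q,z,b',h)$ is clean
if $z\ne q$.

\case{1.2} $Y=Y_1$.

Here $p\in C_Q$, so $Y=\{y,y'\}$ and $P_p$ is linked to two cells of $Q$.
If $V_p$ is linked to two cells of $W$, we are done. Suppose not. We may
assume that $b$ belongs to
$B'=\{\beta\in L_W\sm\{q\}:W_\beta\not\sim V_p\}$.

Call a cell {\em bad} if its color is not $p$ or $q$ and it excludes
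$W_\beta$ for all $\beta\in B'$. Neither $P$ nor $Q$ has two bad cells.
Indeed, both would be linked to $W_b$, so $C_W$ would consist of their
colors and 0. Then $b'\in B'$, and $W_b,W_{b'}$ would both be saturated.

If $q\in L_P$, then $(p,\beta,q,y)$ and $(p,\beta,q,y')$ show that $Q_y$ and
$Q_{y'}$ are bad. So $X=\{x,x'\}$, and by (iii) we may assume $x\in X_1$.
Thus $C_P=\{q,y,y'\}$ and $C_Q=\{p,x,k\}$ for some $k$.

Suppose $P_x\not\sim Q_y$. If $z=q$, then $(p,q,x,y)$ is clean. If $z\ne q$,
the tuples $(q,\beta,x,y)$ show that $P_x$ and $Q_y$ together exclude all
three cells of $W$. But the excluded colors lie in $\{x,y\}$, $\{x,k\}$,
$\{y,y'\}$ or $\{y',k\}$, according as $L_W\cap\{x,y\}$ is $\{x,y\}$,
$\{x\}$, $\{y\}$ or empty. Hence $P_x\sim Q_y$, and likewise
$P_x\sim Q_{y'}$. So $P_x$ is saturated whenever $x\in X_1$.

Apply Lemma \ref{sat} to the gaps $(p,b,\cdot,q)$ and $(q,b,p,\cdot)$. The
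first shows that $P_{x'}$ is not saturated, so $x'\notin X_1$ and $P_{x'}$
is bad. By the second, we may assume $P_{x'}\not\sim Q_y$.

If $z\ne q$, then $|B'|\ge2$. So $P_{x'}$ is linked to $W_y$, to $W_{y'}$,
and to nothing else. With $\beta$ the third color of $L_W$, the tuple
$(q,\beta,x',y)$ is clean. If $z=q$, then $(p,q,x',y)$ forces
$P_{x'}\sim W_q$. So the links of $P_{x'}$ are exactly $W_q$ and $W_b$. Then
$b\in Y$, and $(q,b',x',b)$ is clean.

\case{2} $B=\{b\}$ and $p\notin C_W$.

Now $L_W=\{b,p,q\}$, and the situation is symmetric in $P$ and $Q$. Call
$P_x$ with $x\in X\sm X_1$, or $Q_y$ with $y\in Y\sm Y_1$, {\em special}.
The tuples $(p,b,x,q)$ and $(0,p,x,q)$ show that a special cell excludes
both $V_0$ and $W_b$. Since $V_0\sim W_b$, its color is neither 0 nor $b$,
so it is linked to both. Hence there are at most two special cells.

If there are none, then $|X|=|Y|=2$, and $(p,q,x,y)$ forces $P_x\sim Q_y$
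for all $x\in X$ and $y\in Y$. This contradicts Lemma \ref{sat} for
$(p,b,\cdot,q)$. So let $P_x$ be special.

Suppose $y\in Y_1$. As $P_x$ is linked to at most one of $V_q$ and $W_q$,
the tuples $(p,q,x,y)$ and $(q,p,x,y)$ force $P_x\sim Q_y$. Thus
$C_P=\{0,b,y\}$, $Y_1=\{y\}$ and $X_1=\emptyset$. Since $p\in C_Q$, row $Q$
has a special cell. So $W_b$ is saturated by $V_0$ and the special cells,
and $L_P=\{p,q,x\}$. Then $(p,b,q,y)$ is clean.

Hence $Y_1=\emptyset$. So $Q$ has a special cell too, and $X_1=\emptyset$ by
symmetry. Therefore $|X|=|Y|=1$, contrary to Lemma \ref{joker}.

\case{3} $B=\{b\}$ and $p\in C_W$.

Write $C_W=\{0,p,h\}$ and $L_W=\{b,b',z\}$, where $b'\ne q$,
$W_{b'}\sim P_p$, and either $z=q$ or $W_z\sim P_p$. Neither $W_{b'}$ nor
$W_z$ is linked to $V_p$. As $b'\in C_P$, (iii) gives $P_x\sim W_{b'}$ for
all $x\in X\sm X_1$. By (ii), each $y\in Y\sm Y_1$ satisfies either $y=b$,
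or $y=h$ and $Q_h\sim W_b$. By Lemma \ref{link}(c), there is at most one
such $y$.

\case{3.1} $p\in L_Q$.

Then $Y=\{y\}$ and $y\notin Y_1$. For $x\in X_1$, the tuple $(q,b',x,p)$
forces $P_x\sim W_{b'}$. So this link exists for all $x\in X$, and
$X\subseteq\{0,h\}$. If $0\in X$, then $(q,b,0,p)$ forces $W_b\sim Q_p$.
Hence $y=h$ and $W_b$ is saturated, so by (i) the only links of $W_{b'}$ are
$P_p$ and $P_0$. If $0\notin X$, then $X=\{h\}$. In both cases $q\in L_P$
and $Q_y\not\sim W_{b'}$, so $(p,b',q,y)$ is clean.

\medskip
From now on $Y=\{y,y'\}$ with $y\in Y_1$. Note that $y\ne b'$ by Lemma
\ref{link}(b).

\case{3.2} $q\in L_P$.

Then $X=\{x\}$, $x\notin X_1$ and $P_x\sim W_{b'}$. The tuple $(p,b',q,y)$
forces $Q_y\sim W_{b'}$, which saturates $W_{b'}$. The same argument would
give a fourth link if $y'\in Y_1$, so $y'\in\{b,h\}\sm Y_1$. Now
$(0,b',q,y')$ forces $V_0\sim Q_{y'}$. Thus $y'\ne b$, and so
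$Q_{y'}\sim W_b$. But then $C_Q$ contains the four colors $p,b',0,b$.

\case{3.3} $q\notin L_P$.

Suppose $y'\in Y_1$. Then $P_p$ is saturated, $C_P=\{b',y,y'\}$ and $z=q$.
By Lemma \ref{sat} for $(q,b,p,\cdot)$, we may assume $P_x\not\sim Q_y$ for
some $x\in X$. Then $(p,q,x,y)$ is clean. So $y'\notin Y_1$.

Suppose next that $P_x\not\sim W_{b'}$ for some $x\in X$. Then $x\in X_1$,
so $C_P=\{b',y,q\}$ and $z=q$. The tuple $(q,b',x,y')$ forces
$Q_{y'}\sim W_{b'}$. Hence $y'=h$, $C_Q=\{p,b,b'\}$ and $x=b$, and
$(0,q,b,h)$ is clean.

Therefore $X=\{0,h\}$ and $W_{b'}$ is saturated. By (i), $W_b$ and $W_z$ are
not. If $y'=h$, then $W_b$ is linked only to $V_0$ and $Q_h$, and
$(p,b,h,q)$ is clean. So $y'=b$. If $z=q$, then $(0,q,p,b)$ forces
$W_q\sim P_p$. So in any case $W_z\sim P_p$ and $C_P=\{b',y,z\}$, and this
set avoids $b$. Choose $x\in X$ with $P_x\not\sim W_z$. The tuple
$(p,z,x,b)$ forces $V_p\sim Q_b$, so $V_p\not\sim W_b$. Then $(p,b,h,q)$
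forces $P_h\sim Q_q$. Hence $q\in C_P$, so $z=q$, and $(0,q,h,b)$ is clean.
\qed

\begin{lemma}\label{one}
There is no gap of type $1$.
\end{lemma}

\proof Let $(\cdot,b,p,q)$ be a gap of type 1 with $b\in C_V$, and let
$0\in A$. Note that $A\subseteq K_b\subseteq C_W$. Each of the following
cases is excluded for all gaps of type 1, at both ends, before we pass to
the next.

\case{1} $|A|\ge2$.

We may assume $q\notin C_W$. Suppose $p,q\in L(UV)$. By Lemma \ref{star},
two cells $W_\beta$ are linked to $V_p$. For each of them
$(\cdot,\beta,p,q)$ is a gap, so $W_\beta\sim V_a$ for all $a\in A$. Both
cells are saturated, contrary to Lemma \ref{sat} for $(0,\cdot,p,q)$.

So $L(UV)$ misses a color of $C(U)\sm\{b\}$, and by symmetry it misses a
color of $C(V)\sm\{b\}$. Hence $|A|=3$ and $C_W=A$. For every
$\beta\in L_W\sm\{p,q\}$, the tuple $(\cdot,\beta,p,q)$ is a gap and
$W_\beta$ is saturated. By Lemma \ref{sat}, $L_W=\{b,p,q\}$. Now Lemma
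\ref{star} applies to $(0,\cdot,p,q)$, with $V$ and $W$ interchanged. It
gives $p\in C_V$, a contradiction.

\medskip
From now on $L(UV)=\{0\}\cup C(U)\cup C(V)$.

\case{2} $m_W\le1$, say $q\notin C_W$.

By Lemma \ref{star}, two cells of $W$ are linked to $V_p$. After renaming,
they are $W_b$ and $W_{b'}$. Both $\Gamma=(\cdot,b,p,q)$ and
$\Gamma'=(\cdot,b',p,q)$ are gaps of type 1, and $V_0$ is linked to both
cells. Write $C_V=\{b,b',g\}$. Colors 0 and $p$ occur at $V^b$ and at
$V^{b'}$.

Apply Lemma \ref{star} to $\Gamma$ at $V$. It shows that the current cell
of one of the rows $V^{b'},V^g$ is linked to two cells of the other.
Suppose it is the current cell of $V^{b'}$. Then one of the two cells of
$V^g$ has a color $k\in\{0,p\}$. Since $V_k\sim W_{b'}$, the
$(k,b')$-path from $V^{b'}$ in $G-V$ reaches $W$, and in $\Gamma$ it ends
there. So $V^g=W$, which is impossible because $k$ occurs at $W$.

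Hence in $\Gamma$ the current cell of $V^g$ is linked to two cells of
$V^{b'}$, whose colors avoid $0,p,b'$. In particular $V^g\ne W$, so $V^g$
has the same colors in both gaps. By symmetry, in $\Gamma'$ its current cell
is linked to two cells of $V^b$, whose colors avoid $b$. These two pairs of
colors lie among the three other colors at $V^g$, so they share a color
$k\notin\{b,b'\}$. The maximal $(k,g)$-path from $V^g$ in $G-V$ is the same
in both gaps. Yet it ends at $V^{b'}$ in one and at $V^b$ in the other.

\case{3} $C_W=\{0,p,q\}$.

Keep exactly three cells in each row, including the current ones, with
$L_W=\{b,b',b''\}$. Define $X,X_1,Y,Y_1$ as in Lemma \ref{star}. We have:

\begin{quote}
$(**)$ {\em If $W_\beta$ is linked to neither $P_p$ nor $Q_q$, then
$W_\beta\sim V_0$, and neither $V_p$ nor $V_q$ is linked to a cell of color
$\beta$.}
\end{quote}

Indeed, $(\cdot,\beta,p,q)$ is then a gap with 0 available, so it has type
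1. By Case 2 at $V$, the colors at $V^\beta$ are 0 and those of $C_V$, and
Lemma \ref{link}(a) applies.

Now $(p,b,x,q)$ and $(q,b,p,y)$ show that $X\sm\{b\}\subseteq X_1$ and
$Y\sm\{b\}\subseteq Y_1$. Suppose $L_P=L_Q=\{b,p,q\}$. Since $W_{b'}$ is
linked to at most one of $P_q$ and $Q_q$, the tuples $(p,b',q,b)$ and
$(p,b',b,q)$ force $W_{b'}\sim V_p$. Likewise $W_{b'}\sim V_q$. By Lemma
\ref{link}(b), this contradicts $(**)$.

So we may assume there is $x\in X\sm\{b\}$. If $p\in L_Q$, then
$Y_1=\emptyset$ and $L_Q=\{b,p,q\}$, and $(q,b,x,p)$ is clean. Thus $|Y|=2$
and $p\in C_Q$, and by symmetry $|X|=2$ and $q\in C_P$. If $b\in X\sm X_1$,
then $(p,\beta,b,q)$ and $(**)$ force $W_\beta\sim Q_q$ for
$\beta=b',b''$. Then $C_Q$ contains the four colors $p,x,b',b''$. Hence
$X=X_1$, and likewise $Y=Y_1$.

It follows that $C_P=Y\cup\{q\}$ and $C_Q=X\cup\{p\}$, and that $(**)$
applies to every cell of $W$. By Lemma \ref{sat} for $(p,b,\cdot,q)$, there
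are $x\in X$ and $y\in Y$ with $P_x\not\sim Q_y$. For
$\beta\in L_W\sm\{x,y\}$, the tuple $(p,\beta,x,y)$ is clean. \qed

In the next two lemmas a gap of type 2 is written $(\cdot,b,p,q)$ with
$C_V=\{b,p,g\}$. Lemma \ref{one} has two consequences that we use
repeatedly. If a color is private to a row $R$, then $m_R\ge1$. Also, an
outer cell of $W$ or $P$ that is linked to no current cell has color $g$.

\begin{lemma}\label{cover}
In every gap of type $2$, we have $L(UV)\sm\{b,p\}\subseteq K_b\cup K_p$.
\end{lemma}

\proof Only the colors $q$ and $g$ are in question. Call the gap {\em open
at $U$} if $q\in L(UV)\sm(K_b\cup K_p)$, and {\em open at $V$} if the same
holds for $g$. We first prove that every gap open at $U$ satisfies
\begin{equation}\label{open}
|A|=2,\qquad b,p\in C_Q,\qquad p\notin C_W,\qquad b\notin C_P.
\end{equation}
For such a gap, $(q,b,p,\cdot)$ is a gap too, so $m_Q\in\{0,2\}$.

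Suppose $m_Q=0$. Then $L_Q=\{b,p,q\}$. Both $(q,\cdot,p,b)$ and
$(q,b,\cdot,p)$ are gaps, so $m_W,m_P\in\{0,2\}$. If $m_W=2$, then some
available color is private to $P$. So $m_P=2$, and $P_p$ is linked to no
outer cell of $W$. For an outer cell $W_\beta$ with $\beta\ne g$, the tuple
$(q,\beta,p,b)$ is clean. Thus $m_W=0$, and likewise $m_P=0$. Then
$L_W=L_P=\{b,p,q\}$, and each $V_a$ with $a\in A$ is linked to both $W_b$
and $P_p$. So $(a,p,b,q)$ is clean.

Therefore $C_Q=\{b,p,g'\}$ for some $g'$, and $V$ and $Q$ play the same
role. Together they have at least four outer cells, each linked to $W_b$ or
$P_p$. So one of these is private to $W$ and one to $P$, and
$m_W,m_P\ge1$. It follows that there are exactly four, that two are linked
to $W_b$ and two to $P_p$, and that $m_W=m_P=1$ and $|A|=2$. No other outer
cell is linked to $W_b$ or $P_p$. Hence an outer cell of $W$ or $P$ has
color $g$ if it is not linked to $Q_q$, and color $g'$ if it is not linked
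to $V_q$. By Lemma \ref{link}(b), at least one of these two conditions
holds.

Suppose $p\in C_W$. Then $q\notin C_W$, so $g=g'$ and $L_W=\{b,q,g\}$. The
gap $(\cdot,g,p,q)$ is also open at $U$, so $C_P$ contains $g$ or $q$. Now
$C_P$ consists of one of $b,q$ and the colors of two outer cells of $V$ or
$Q$, which differ from $g$. So $q\in C_P$ and $L_P=\{p,b,g\}$. For an outer
cell $Q_y$, the tuple $(\cdot,q,b,y)$ cannot be clean, as it would have type
1. This forces $P_b\sim Q_y$. Likewise $P_b$ is linked to both outer cells
of $V$, so it has four links. Thus $p\notin C_W$, and by symmetry
$b\notin C_P$. This proves (\ref{open}).

Now suppose that some gap is open at $U$. Row $W$ has an outer cell. After
interchanging $V$ and $Q$ if necessary, it is not linked to $Q_q$, so
$(\cdot,g,p,q)$ is a gap. We have $b,g\in L(UV)$ because $|A|=2$. Since
$b\notin C_W\cup C_P$, the new gap is open at $V$. By (\ref{open}) at $V$,
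color $p$ occurs at $V^b$ and color $g$ does not occur at $V^p$. Neither
vertex is $W$, so the same is true in the original gap. There
$g\notin K_p$, and $g\notin K_b$ because $g\notin C_W$. So the original gap
is open at $V$ as well. By (\ref{open}), color $p$ does not occur at $V^b$,
a contradiction. \qed

\begin{lemma}\label{two}
There is no gap of type $2$.
\end{lemma}

\proof We prove four claims about all gaps of type 2. First observe:

\begin{quote}
$(\dagger)$ {\em If $K_b$ contains two available colors, at least one of
them private to $W$, then $K_b\sm\{p\}$ consists of just these two.}
\end{quote}

Indeed, the remaining color at $W$ is then $p$ or $q$, and the remaining
color at $V^b$ is $p$ or $g$.

\clm{1} {\em No two colors are private to the same row.}

Suppose $a_1,a_2$ are private to $W$. By $(\dagger)$ and Lemma \ref{cover},
the set $D=L(UV)\sm\{b,p,a_1,a_2\}$ lies in $K_p$. Note that $|D|\ge2$. Both
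$\Gamma_i=(a_i,\cdot,p,q)$, $i=1,2$, are gaps of type 2.

Suppose $C_W=\{a_1,a_2,p\}$. Lemma \ref{cover} for $\Gamma_1$ and
$\Gamma_2$ gives $L(UW)\subseteq C_V\cup C_P$, so equality holds. Take
$d\in D\sm\{g\}$. Then $V_d\sim P_p$, so $d\in C_P$ and $d\in L_W$. As
$d\notin C_V$, Lemma \ref{cover} for $\Gamma_1$ gives $W_d\sim P_p$,
contrary to Lemma \ref{link}(b).

So $C_W=\{a_1,a_2,q\}$, and the two gaps give
$L(UW)\subseteq\{q\}\cup C_V\cup C_Q$. The colors of $D$ occur at $V^p$, so
some $a_i$ does not. Hence, if $p\in L(UW)$, then $W_p\not\sim V_{a_i}$, and
Lemma \ref{cover} for $\Gamma_i$ gives $p\in C_Q$. Thus
$L(UW)\subseteq\{q,b,g\}\cup C_Q$. Comparing sizes, we get $g\in L_W$ and
$b,g\notin C_Q$. So $(\cdot,g,p,q)$ is a gap in which $a_1,a_2$ are again
private to $W$.

We have shown that two colors private to $W$ imply $q\in C_W$ and
$b\notin C_Q$. Apply this at $V$. In the gap $(\cdot,b,p,q)$ it says that
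$b$ is absent at $V^g$. In the gap $(\cdot,g,p,q)$ it says that $b$ occurs
at $V^g$. But $V^g\ne W$, so its colors are the same in both gaps. This
proves Claim 1.

\clm{2} {\em We can write $L_V=\{0,a,q\}$ with $V_0\sim W_b$ and
$V_a\sim P_p$. Moreover, $V_q$ is linked to $W_b$ or $P_p$, and
$g\in C_W\cup C_P$.}

Suppose $|A|\ge3$. By Claim 1, $K_b$ misses at most one available color. If
some color is private to $W$, then $(\dagger)$ gives $|A|=3$ and
$K_b\subseteq A\cup\{p\}$. If none is, then $C_P=A$, so no color is private
to $P$ either, and $K_b=A$. By symmetry $K_p\subseteq A\cup\{b\}$. By Lemma
\ref{cover}, $L(UV)$ then lies in the five-element set $A\cup\{b,p\}$, which
is absurd. So $|A|=2$ and $q,g\in L(UV)$. The claim now follows from Claim 1
and Lemma \ref{cover}.

\clm{3} {\em Some available color is private.}

Otherwise, by Claim 2 and symmetry, $C_W=\{0,a,q\}$ and $C_P=\{0,a,g\}$.
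Then $P$ has no outer cell, so $b\in L_P$. Both $(0,\cdot,b,q)$ and
$(a,\cdot,b,q)$ are gaps of type 2, and Claim 2 for them gives
$a,0\in C_Q$. In the first of these gaps, one outer cell of $W$ is linked to
$V_0$ and the other to $Q_q$. The former has color $g$, since $V_0$ is
linked to $W_b$ and $P_p$. The color of the latter is the third color of
$C_Q$. So $g\notin C_Q$, and $(\cdot,g,p,q)$ is a gap of type 2. It violates
Claim 2, because $b\notin C_W\cup C_P$.

\clm{4} {\em If $0$ is private to $W$, then $q\in C_W$ and $p\notin C_W$.}

If $q\notin C_W$, then $p\in C_W$ and $(0,\cdot,p,q)$ has type 2. Claim 2
for the two gaps gives $V_q\sim P_p$ and $W_q\sim P_p$, which is impossible.
This proves the first assertion.

Suppose $C_W=\{0,p,q\}$. Then $a$ is private to $P$, and $C_P=\{a,q,g\}$.
Claim 2 for the gap $(a,b,\cdot,q)$ gives $L_P=\{p,b,x\}$ with
$P_x\sim Q_q$. As $x\notin C_V$, the color $x$ is private to $Q$ in that
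gap, so $b\in C_Q$. Row $W$ has an outer cell $W_\beta$ with $\beta\ne g$,
and every such cell is linked to $Q_q$. Hence $C_Q=\{b,x,\beta\}$ and
$L_W=\{b,g,\beta\}$. If $\beta\ne a$, then $(a,b,x,\cdot)$ is a gap of type
2 with $\beta\notin C_W\cup C_P$, contrary to Claim 2. So $L_W=\{b,g,a\}$
and $C_Q=\{x,a,b\}$.

The last paragraph now applies to the gap $(a,b,\cdot,q)$, with the rows
$P,Q,V,W$ in place of $V,W,P,Q$. It gives $L_Q=\{q,g,p\}$. We consider three
gaps in succession.

$\bullet$ The gap $(\cdot,a,p,g)$ gives $V_q\sim P_p$ and $V_0\sim Q_g$, so
$x=0$.

$\bullet$ The gap $(\cdot,b,0,g)$ gives $V_q\sim W_b$ and $V_a\sim Q_g$.

$\bullet$ The gap $(\cdot,g,b,p)$ gives $V_q\sim W_g$ and $V_a\sim P_b$.

\noindent Thus $V_a$ and $V_q$ are saturated, contrary to Lemma \ref{sat}.
This proves Claim 4.

\medskip
Now take a gap of type 2. By Claim 3, we may assume that 0 is private to
$W$. By Claim 4, $(0,\cdot,p,q)$ has type 2. So $L_W=\{b,p,\beta\}$ with
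$W_\beta\sim Q_q$. The situation is unchanged if we interchange $V$ with $W$
and $P$ with $Q$.

Suppose that $V_a\sim W_b$ and $W_\beta\sim V_0$. Then $\beta=g$ and
$C_W=\{0,q,a\}$. By $(\dagger)$ and Lemma \ref{cover}, $C_P=\{a,q,g\}$, and
by symmetry $C_Q=\{g,p,a\}$. An outer cell of $P$ is then linked to no
current cell, and its color is not $g$, a contradiction.

So by symmetry we may assume that $a$ is private to $P$. Then $q\in C_P$,
$b\notin C_P$, and $L_P=\{p,b,x\}$ with $P_x\sim Q_q$. Now $W$ and $P$ play
the same role, and $x\ne\beta$ by Lemma \ref{link}(b). So we may assume
$\beta\ne g$. Then $\beta$ is private to $Q$ in the gap $(0,\cdot,p,q)$. By
Claim 4, $(0,\beta,p,\cdot)$ has type 2, so $L_Q=\{q,0,y\}$ with
$Q_y\sim P_p$. Hence $C_P=\{a,q,y\}$, and this set avoids 0 and $b$.
Therefore $(a,b,\cdot,0)$ is a gap of type 1, contrary to Lemma \ref{one}.
\qed

\begin{lemma}\label{three}
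There is no gap of type $3$.
\end{lemma}

\proof Let $(\cdot,b,p,q)$ have type 3. By Lemmas \ref{one} and \ref{two},
every outer cell of $W,P,Q$ is linked to a current cell, and a color can be
private to $R$ only if $m_R=2$. Let $\lambda$ be the number of links between
outer cells of $V$ and current cells, and put $m=m_W+m_P+m_Q$. Counting
links between outer and current cells gives $\lambda+m\le9-m$.

Since $\lambda\ge3$, at most one of $W,P,Q$ has $m_R=2$, so at most one color
is private. If one is, then $\lambda\ge5$ and $m=2$. If none is, then
$\lambda\ge6$ and $m\le1$. In both cases we may assume $m_P=m_Q=0$, and so
$L_P=L_Q=\{b,p,q\}$.

If $a\in A$ and $V_a\not\sim W_b$, then $V_a$ is linked to both $P_p$ and
$Q_q$, and $(a,b,q,p)$ is clean. So every outer cell of $V$ is linked to
$W_b$. Hence $m_W=0$ and $L_W=\{b,p,q\}$. By symmetry, each $V_a$ with
$a\in A$ is linked to all three current cells. Then $(a,p,q,b)$ is clean.
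\qed

\begin{theorem}\label{main}
If $H$ is a graph with maximum degree at most $4$, then $\al(H)\le6$.
\end{theorem}

\proof Let $H$ be a counterexample with as few edges as possible. Fix lists
of exactly six colors from which $H$ has no acyclic coloring. Forests can be
colored greedily, so $H$ has a cycle. Let $U_0U_1\cdots U_{k-1}U_0$ be a
shortest one, and put $U_k=U_0$. (Subscripts now index vertices.)

Attach infinite trees to the vertices of degree less than four so as to
obtain a 4-regular graph $G$, and give the new edges arbitrary lists of six
colors. Then $G$ has no acyclic $L$-coloring. By minimality, $H-U_0U_1$ has
one. It extends greedily outwards along the trees, whose edges lie in no
cycle. This gives a gap at $U_0U_1$.

By Lemmas \ref{one}, \ref{two} and \ref{three}, every gap of $G$ has type 0.
So in every gap at an edge $UV$, the list $L(UV)$ is the disjoint union of
$C(U)$ and $C(V)$. We may therefore move the color of any other edge $UR$ to
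$UV$. This creates no two-colored cycle, since no second color occurs at
both $U$ and $V$. The result is a gap at $UR$ with the same set $C(U)$. It
also has type 0, and hence
\begin{equation}\label{last}
C(U)=L(UR)\sm C_R\quad\mbox{for every neighbor $R$ of $U$}.
\end{equation}

Start from the gap at $U_0U_1$. For $i=1,\ldots,k-1$ in turn, move the color
of $U_iU_{i+1}$ to $U_{i-1}U_i$. We arrive at a gap at $U_{k-1}U_0$. The set
$C(U_0)$ has changed, because $U_0U_1$ received a color that was absent at
$U_0$. A shortest cycle has no chord, so $U_0$ has a neighbor $R$ outside
the cycle, and no edge at $R$ has changed. By (\ref{last}), the set $C(U_0)$
is the same in the first and the last gap. This contradiction completes the
proof. \qed

\end{document}
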